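\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,mathrsfs,cite,url}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sC}{\mathscr{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\begin{document}

\title[Two symmetries and companions to Capparelli's identities]
{Two symmetries and the false theta companions to Capparelli's identities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bringmann and Mahlburg showed that changing the smallest part condition in Capparelli's
identities leads to generating functions built from Jacobi theta functions and false theta
functions. We give a short proof of their theorem. Two elementary symmetries of the gap
condition imply a first order $q$-difference equation in the Jacobi variable, and iterating
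this equation produces the false theta functions term by term. The same symmetries prove the
refined Capparelli identities. The only summation formula that we assume is Euler's
pentagonal number theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Rogers-Ramanujan identities are the model for a large family of theorems in which
partitions with gap conditions are enumerated by infinite products. Capparelli \cite{Cap93}
conjectured two such identities in his work on the level $3$ standard modules of the affine
Lie algebra $A_2^{(2)}$. Andrews \cite{And94} proved the first of them, Alladi, Andrews, and
Gordon \cite{AAG95} proved and refined both, and Lie-theoretic proofs were found by Tamba and
Xie \cite{TX95} and by Capparelli \cite{Cap96}. The two identities share a gap condition, and
differ only in whether $1$ or $2$ is excluded as a part. Bringmann and Mahlburg \cite{BM15}
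discovered that false theta functions appear if one excludes both of these parts, or neither.
The purpose of this paper is to derive their result directly from the gap condition.

A partition satisfies the {\it level $3$ gap condition} if any two of its parts either differ
by at least $4$, or else differ by $2$ or $3$ and have a sum divisible by $3$. For brevity we
call such a partition {\it admissible}. We give a part $n$ the {\it weight} $q^n$, $tq^n$, or
$t^{-1}q^n$ according as $n \equiv 0$, $1$, or $2 \pmod{3}$, and we weight a partition by the
product of the weights of its parts. Thus $\lambda$ has weight
$t^{\nu_1(\lambda)-\nu_2(\lambda)}q^{|\lambda|}$, where $|\lambda|$ is the sum of the parts and
$\nu_j(\lambda)$ counts the parts congruent to $j$ modulo $3$.

Let $\sC_m(t;q)$ be the total weight of the admissible partitions with all parts at least $m$,
and let $\sC_2^\ast(t;q)$ be the total weight of those in which $2$ is not a part. No
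admissible partition contains both $1$ and $2$, so
\begin{equation}
\label{E:linear}
\sC_1(t;q) = \sC_2(t;q) + \sC_2^\ast(t;q) - \sC_3(t;q).
\end{equation}
Throughout we take $0<|q|<1$ and $t \neq 0$. Since admissible partitions have distinct parts,
all of these series converge absolutely. We write $(a;q)_n := \prod_{j=0}^{n-1}(1-aq^j)$ for
$0 \leq n \leq \infty$, and denote the {\it Jacobi theta function} by
\begin{equation*}
\theta(z;q) := \sum_{k \in \Z} z^k q^{\frac{k(k-1)}{2}}.
\end{equation*}
In this notation the refined Capparelli identities read as follows.

\begin{theorem*}[\cite{AAG95,And94}]
We have
\begin{equation}
\label{E:Cap}
\sC_2(t;q) = \frac{\theta\left(tq^4;q^6\right)}{\left(q^3;q^3\right)_\infty},
\qquad
\sC_2^\ast(t;q) = \frac{\theta\left(tq;q^6\right)}{\left(q^3;q^3\right)_\infty}.
\end{equation}
\end{theorem*}

\begin{remark*}
Capparelli's products are recovered by setting $t=1$ and applying Jacobi's triple product
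identity. Later treatments include a constant term proof by Dousse and Lovejoy \cite{DL19},
the multiple series of Kanade and Russell \cite{KR19} and Kur\c{s}ung\"oz \cite{Kur19}, and
the finite versions of Berkovich and Uncu \cite{BU19} and Dousse \cite{Dou20}.
\end{remark*}

To state the companion identities, let $\chi_3(k) := \left(\frac{k+1}{3}\right)$, which equals
$1$, $-1$, or $0$ according as $k \equiv 0$, $1$, or $2 \pmod{3}$, and define the
{\it false theta functions}
\begin{equation*}
\Theta_1(t;q) := \sum_{k \geq 0} \chi_3(k)\, t^{-k} q^{k(k+1)},
\qquad
\Theta_2(t;q) := \sum_{k \geq 0} \chi_3(k)\, t^{k} q^{k^2}.
\end{equation*}
We give a new proof of the following result, which is Theorem 1.1 of \cite{BM15}; see
\cite{BM3} for its authors' extension to three-colored partitions.

\begin{theorem}[Bringmann--Mahlburg]
\label{T:Main}
We have
\begin{align*}
\sC_1(t;q) &= \left(-q^3;q^3\right)_\infty \theta\left(-t^2q^2;q^6\right) \\
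&\qquad + \sC_2(t;q)\big(1-\Theta_1(t;q)\big) + \sC_2^\ast(t;q)\big(1-\Theta_2(t;q)\big), \\
\sC_3(t;q) &= -\left(-q^3;q^3\right)_\infty \theta\left(-t^2q^2;q^6\right)
+ \sC_2(t;q)\Theta_1(t;q) + \sC_2^\ast(t;q)\Theta_2(t;q).
\end{align*}
\end{theorem}

\begin{remarks}
{\it 1.} The proof in \cite{BM15} bounds the largest part, converts the resulting third order
recurrence into an inhomogeneous second order $q$-difference equation, solves it, and passes to
a limit. The limit is then transformed using identities of Cauchy, Ramanujan, and Rogers. None
of these steps is needed here. We read off from the gap condition how the generating functions
behave under the two substitutions
\begin{equation}
\label{E:subs}
t \mapsto t^{-1}q \qquad \text{and} \qquad t \mapsto t^{-1}q^{-2},
\end{equation}
and then iterate their composite. We do not assume \eqref{E:Cap}, which is proved along the way.

\smallskip
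\noindent {\it 2.} The substitutions \eqref{E:subs} are visible in earlier work on partitions
with bounded largest part. The second one preserves the recurrence of \cite{And94}, and the
factor $1+tq$ in \eqref{E:factor} below can be seen in Theorem 2.2 of \cite{BU19}. Xia
\cite{Xia26} uses two-parameter forms of both substitutions, obtained from explicit polynomial
formulas, to prove inequalities conjectured by Berkovich and Uncu; our first symmetry is also
implicit in his Lemma 4.1. As far as we know, these symmetries have not previously been used to
evaluate the generating functions.

\smallskip
\noindent {\it 3.} That two reflections force a series to be a theta function is a familiar
principle for characters of affine Lie algebras (see Chapter 12 of \cite{Kac90}), and Meurman
and Primc \cite{MP99} related Capparelli's partitions to the level $1$ characters of
$A_1^{(1)}$. Likewise, finding a theta function from its functional equation and then fixing
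the constant term by a limit is a classical route to the triple product identity. We borrow
these ideas, but use no Lie theory.
\end{remarks}

Section \ref{S:theta} contains the one theta function identity that we require. In Section
\ref{S:proof} we establish the two symmetries and deduce \eqref{E:Cap} and Theorem \ref{T:Main}.

\section{A theta function identity}
\label{S:theta}

The first summand in each formula of Theorem \ref{T:Main} comes from the classical quintuple
product identity, in the form
\begin{equation}
\label{E:quint}
\theta\left(tq;q^6\right) \sum_{k \in \Z} \chi_3(k)\, t^k q^{k^2}
= \left(q^6;q^6\right)_\infty \theta\left(-t^2q^2;q^6\right).
\end{equation}
See \cite{Coo06} for its history and many proofs. For completeness, we include the standard
comparison of coefficients that reduces it to Euler's pentagonal number theorem (Corollary 1.7
in \cite{And98}), which in base $q^6$ states that
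\begin{equation}
\label{E:Euler}
\sum_{n \in \Z} (-1)^n q^{9n^2+3n} = \left(q^6;q^6\right)_\infty.
\end{equation}
With $N := 4k-3m+1$, the coefficient of $t^m$ on the left side of \eqref{E:quint} is
\begin{equation*}
\sum_{k \in \Z} \chi_3(k)\, q^{k^2+3(m-k)^2-2(m-k)}
= q^{\frac{3m^2-2m}{4}} \sum_{N \equiv m+1 \ (\mathrm{mod}\ 4)}
\left(\frac{N}{3}\right) q^{\frac{N^2-1}{4}}.
\end{equation*}
If $m$ is odd, then the terms $N$ and $-N$ cancel. If $m=2j$, then the nonzero terms are those
with $N=(-1)^{j+n}(6n+1)$ for $n \in \Z$, and \eqref{E:Euler} gives the value
$(-1)^j q^{3j^2-j}(q^6;q^6)_\infty$. In both cases this agrees with the right side of
\eqref{E:quint}.

\section{Functional equations and proof of Theorem \ref{T:Main}}
\label{S:proof}

From now on we omit the argument $q$ when it is unchanged, writing for example $\sC_m(t)$. Our
method gives the companion identities in the following form.

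\begin{theorem}
\label{T:short}
The identities \eqref{E:Cap} hold, and
\begin{equation}
\label{E:short}
\sC_3(t) = \sC_2(t)\,\Theta_1(t) - \sC_2^\ast(t) \sum_{k<0} \chi_3(k)\, t^k q^{k^2}.
\end{equation}
\end{theorem}

This implies Theorem \ref{T:Main}. Indeed, the sum over $k<0$ is the sum over $k \in \Z$ minus
$\Theta_2(t)$, and by \eqref{E:Cap} and \eqref{E:quint},
\begin{equation*}
\sC_2^\ast(t) \sum_{k \in \Z} \chi_3(k)\, t^k q^{k^2}
= \frac{\left(q^6;q^6\right)_\infty}{\left(q^3;q^3\right)_\infty}\,
\theta\left(-t^2q^2;q^6\right)
= \left(-q^3;q^3\right)_\infty \theta\left(-t^2q^2;q^6\right).
\end{equation*}
Thus \eqref{E:short} is the claimed formula for $\sC_3$, and the formula for $\sC_1$ follows
from \eqref{E:linear}.

In Section \ref{S:proof:iterate} we obtain Theorem \ref{T:short} by iterating the next lemma.

\begin{lemma}
\label{L:shift}
We have
\begin{align}
\sC_2\left(tq^{-3}\right) &= \sC_2^\ast(t), \label{E:shift2} \\
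\sC_2^\ast\left(tq^{-3}\right) &= tq^{-2}\,\sC_2(t), \label{E:shift2*} \\
\sC_3(t) &= \left(1-t^{-1}q^2\right)\sC_2(t) + t^{-2}q^4\,\sC_3\left(tq^{-3}\right).
\label{E:shift3}
\end{align}
\end{lemma}

\subsection{Proof of Lemma \ref{L:shift}}
\label{S:proof:sym}

An admissible partition is a finite set of positive integers that contains no pair of the form
$\{3j+1,3j+2\}$, and none of the forms
\begin{equation*}
\begin{array}{lll}
\{3j,\,3j+1\}, \quad & \{3j+1,\,3j+3\}, \quad & \{3j+1,\,3j+4\}, \\[2pt]
\{3j,\,3j+2\}, & \{3j+2,\,3j+3\}, & \{3j+2,\,3j+5\}.
\end{array}
\end{equation*}
For the first symmetry, exchange the integers $3j+1$ and $3j+2$ for all $j \geq 0$
simultaneously. This fixes each pair $\{3j+1,3j+2\}$ and interchanges the two rows above, so it
is an involution on admissible partitions. It exchanges the parts $1$ and $2$, and its effect
on weights is $t \mapsto t^{-1}q$. Hence
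\begin{equation}
\label{E:sym1}
\sC_2\left(t^{-1}q\right) = \sC_2^\ast(t), \qquad
\sC_2^\ast\left(t^{-1}q\right) = \sC_2(t), \qquad
\sC_3\left(t^{-1}q\right) = \sC_3(t).
\end{equation}

For the second symmetry, put $y := tq$ and divide the integers greater than $1$ into the
{\it blocks} $B_j := \{3j-1,3j,3j+1\}$, $j \geq 1$. The elements of $B_j$ have weights
$y^{-1}q^{3j}$, $q^{3j}$, and $yq^{3j}$. For parts greater than $1$, the gap condition amounts
to two rules:
\begin{enumerate}
\item[(i)] if $B_j$ contains more than one part, then these parts are $3j-1$ and $3j+1$;
\item[(ii)] if $B_j$ and $B_{j+1}$ both contain parts, then neither $3j+1$ nor $3j+2$ is a part.
\end{enumerate}
Fix the set of blocks that contain parts, and split it into maximal runs $B_i,\dots,B_j$ of
consecutive blocks. Different runs are filled independently. If $i<j$, then $B_i$ contains
exactly one of $3i-1$ and $3i$, each interior block contains just its multiple of $3$, and
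$B_j$ contains exactly one of $3j$ and $3j+1$. The ways of filling a run therefore have total
weight
\begin{equation*}
\begin{cases}
\left(y^{-1}+1+y\right)q^{3i} + q^{6i} & \text{if } i=j, \\[2pt]
\left(y^{-1}+1\right)(1+y)\, q^{3i+3(i+1)+\dots+3j} & \text{if } i<j.
\end{cases}
\end{equation*}
Both expressions are invariant under $y \mapsto y^{-1}$, that is, under
$t \mapsto t^{-1}q^{-2}$. Summing over the possible sets of blocks, we see that
$\sC_2, \sC_5, \sC_8, \dots$ are invariant as well.

Next take a partition counted by $\sC_2^\ast$, and let $B_{\ell+1}$ be its first empty block.
The parts above this block form an arbitrary partition counted by $\sC_{3\ell+5}$. If $\ell=0$,
then below the block there is either nothing or the part $1$. If $\ell \geq 1$, then $3$ or $4$
is a part, so $1$ is not, and the parts below the block are $3,6,\dots,3\ell-3$ together with
exactly one of $3\ell$ and $3\ell+1$. Consequently
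\begin{equation}
\label{E:factor}
\sC_2^\ast(t) = (1+y) \sum_{\ell \geq 0} q^{\frac{3\ell(\ell+1)}{2}}\, \sC_{3\ell+5}(t).
\end{equation}
The sum is invariant and $1+y = y(1+y^{-1})$, so $\sC_2^\ast(t) = tq\,\sC_2^\ast(t^{-1}q^{-2})$.
After replacing $t$ by $tq^{-3}$, we have shown that
\begin{equation}
\label{E:sym2}
\begin{gathered}
\sC_2\left(tq^{-3}\right) = \sC_2\left(t^{-1}q\right), \qquad
\sC_2^\ast\left(tq^{-3}\right) = tq^{-2}\,\sC_2^\ast\left(t^{-1}q\right), \\
\sC_5\left(tq^{-3}\right) = \sC_5\left(t^{-1}q\right).
\end{gathered}
\end{equation}

By \eqref{E:sym1}, the first two of these equations are \eqref{E:shift2} and \eqref{E:shift2*}.
To interpret the third, note that a part $1$ excludes exactly the parts $2$, $3$, and $4$, so
that $\sC_5(t) = (tq)^{-1}\left(\sC_2^\ast(t) - \sC_3(t)\right)$. Insert this on both sides,
and use \eqref{E:shift2*} on the left and \eqref{E:sym1} on the right. The result is
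\begin{equation*}
\sC_2(t) - t^{-1}q^2\,\sC_3\left(tq^{-3}\right) = tq^{-2}\big(\sC_2(t) - \sC_3(t)\big),
\end{equation*}
which rearranges to \eqref{E:shift3}. \qed

\subsection{Proof of Theorem \ref{T:short}}
\label{S:proof:iterate}

Equations \eqref{E:shift2} and \eqref{E:shift2*} give
\begin{equation}
\label{E:period}
\sC_2\left(tq^{-6}\right) = tq^{-2}\,\sC_2(t),
\end{equation}
and hence, for $k \geq 0$,
\begin{equation}
\label{E:periodk}
\sC_2\left(tq^{-6k}\right) = t^k q^{k-3k^2}\,\sC_2(t), \qquad
\sC_2\left(tq^{-6k-3}\right) = t^k q^{-2k-3k^2}\,\sC_2^\ast(t).
\end{equation}
Applying \eqref{E:shift3} a total of $2K$ times, we find that
\begin{align*}
\sC_3(t) &= \sum_{n=0}^{2K-1} t^{-2n} q^{3n^2+n}\left(1-t^{-1}q^{3n+2}\right)
\sC_2\left(tq^{-3n}\right) \\
&\qquad + t^{-4K} q^{12K^2+2K}\,\sC_3\left(tq^{-6K}\right).
\end{align*}
Every partition counted by $\sC_3$ is also counted by $\sC_2$, so
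$|\sC_3(z;q)| \leq \sC_2(|z|;|q|)$. By \eqref{E:periodk}, the last term is therefore at most
$|t|^{-3K}|q|^{9K^2+3K}\sC_2(|t|;|q|)$ in absolute value, and it tends to $0$ as
$K \to \infty$. Evaluating the terms $n=2k$ and $n=2k+1$ by \eqref{E:periodk} now gives
\begin{align*}
\sC_3(t) &= \sC_2(t) \sum_{k \geq 0}
\left(t^{-3k}q^{3k(3k+1)} - t^{-3k-1}q^{(3k+1)(3k+2)}\right) \\
&\qquad + \sC_2^\ast(t) \sum_{k \geq 0}
\left(t^{-3k-2}q^{(3k+2)^2} - t^{-3k-3}q^{(3k+3)^2}\right),
\end{align*}
and this is \eqref{E:short}.

It remains to prove \eqref{E:Cap}. Write $\sC_2(t) = \sum_{m \in \Z} a_m t^m$, where each $a_m$
is a power series in $q$. By \eqref{E:period} we have $a_m = q^{6m-2}a_{m-1}$, and so
\begin{equation}
\label{E:am}
a_m = q^{3m^2+m}a_0, \qquad \sC_2(t) = a_0\,\theta\left(tq^4;q^6\right).
\end{equation}
We determine $a_0$ by taking $m$ large and positive. The series $a_m$ enumerates the admissible
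partitions with no part $1$ and with $\nu_1-\nu_2=m$. If such a partition has exactly $m$
parts, then these are all congruent to $1$ modulo $3$, are at least $4$, and differ by at least
$6$. Subtracting $4,10,\dots,6m-2$ leaves an arbitrary partition into at most $m$ multiples of
$3$, so these partitions contribute $q^{3m^2+m}/(q^3;q^3)_m$.

Any other partition enumerated by $a_m$ has $\nu_1>m$ or contains a multiple of $3$. We can
therefore select parts $\mu_0<\dots<\mu_m$ of which $m$ are congruent to $1$, and the remaining
one to $0$ or $1$, modulo $3$. Here $\mu_0 \geq 3$, and the differences $\mu_i-\mu_{i-1}$ are
at least $6$, apart from at most two that involve a multiple of $3$ and are at least $4$. Thus
$\mu_i \geq 6i-1$, and the partition has size at least $\sum_{i=1}^m (6i-1) = 3m^2+2m$.
Dividing $a_m$ by $q^{3m^2+m}$, we conclude that
\begin{equation*}
a_0 \equiv \frac{1}{\left(q^3;q^3\right)_m} \pmod{q^m}
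\end{equation*}
for every $m \geq 1$. Hence $a_0 = 1/(q^3;q^3)_\infty$. The first identity in \eqref{E:Cap} now
follows from \eqref{E:am}, and the second from \eqref{E:shift2}. \qed

\end{document}
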